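\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\initial}{\operatorname{in}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}

\title{Universal Linear Resolutions and Determinantal Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boocher showed that all initial ideals of the ideal of maximal minors of a generic matrix are squarefree and Cohen-Macaulay, with a linear resolution. He asked which ideals share their Betti numbers with all of their initial ideals. We prove a converse to his theorem. Let $I$ be a prime ideal of height $c\geq 2$ with a linear resolution. Its initial ideals are all Cohen-Macaulay if and only if they are all squarefree, if and only if its generators have degree at most one in each variable. Unless $c=3$, these conditions force $I$ to be the ideal of maximal minors of a matrix of linear forms in which each variable has a coefficient matrix of rank at most one. In height three there are counterexamples in every degree. Geometrically, this extends the del Pezzo-Bertini theorem from quadrics to equations of any degree, outside codimension three and in any characteristic.
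\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a polynomial ring in $n$ variables over an algebraically closed field $K$ of any characteristic, and fix $d\geq 2$. A homogeneous ideal is \defi{$d$-linear} if it is generated in degree $d$ and has a linear resolution. A polynomial is \defi{multiaffine} if it has degree at most one in each variable. We write $I_d(M)$ for the ideal of $d\times d$ minors of a matrix $M$.

The maximal minors of a generic matrix are a universal Gr\"obner basis, by work of Bernstein, Sturmfels and Zelevinsky \cite{BZ,SZ}. Boocher \cite[Theorem 3.1]{Bo} strengthened this: every initial ideal is squarefree and Cohen-Macaulay, and has the Betti numbers of the Eagon-Northcott complex. He then asked for necessary and sufficient conditions on an ideal $I$ for the equality
\begin{equation}\label{eq:betti}
\beta_{ij}(S/I)=\beta_{ij}(S/\initial_< I)\quad\text{for all $i,j$ and all term orders $<$}
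\end{equation}
to hold \cite[Question 3.5]{Bo}. Sufficient conditions have since been found. Conca, De Negri and Gorla proved \eqref{eq:betti} for maximal minors of matrices graded by rows or by columns, and for a wider class of multigraded ideals \cite{CDG1,CDG2}. Conca and Varbaro proved that a squarefree initial ideal always preserves the extremal Betti numbers \cite{CV}. This paper is concerned with necessary conditions. Our first result answers Boocher's question for Cohen-Macaulay primes with a linear resolution.

\begin{thm}\label{thm:criterion}
Let $I\subset S$ be a $d$-linear prime ideal of height $c\geq 2$. The following are equivalent:
\begin{enumerate}
\item[(i)] Every initial ideal of $I$ is Cohen-Macaulay.
\item[(ii)] Every initial ideal of $I$ is squarefree.
\item[(iii)] $I$ is generated by multiaffine forms.
\item[(iv)] $I$ is Cohen-Macaulay and satisfies \eqref{eq:betti}.
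\end{enumerate}
\end{thm}

Condition (iii) can be read off from any set of minimal generators. It depends on the coordinates, as the following example shows.

\begin{ex}
For $\lambda\neq 0,1$, each of the matrices
$$\begin{pmatrix} x_1&x_2&x_3\\ x_2&x_3&x_4\end{pmatrix},\qquad
\begin{pmatrix} x_1+x_4& x_4& x_3+x_4\\ \lambda x_4& x_2+\lambda x_4& x_3+\lambda x_4\end{pmatrix}$$
defines a twisted cubic. Eliminating $x_2$ from the first ideal leaves $x_3^3-x_1x_4^2$, so one of its initial ideals needs a cubic generator. In the second matrix, the coefficient matrix of each variable has rank one. The minors are therefore multiaffine, and every initial ideal is generated by three squarefree quadrics.
\end{ex}

Nothing in Theorem \ref{thm:criterion} mentions a matrix. Our main result is that there must be one.

\begin{thm}\label{thm:main}
Let $I\subset S$ be a $d$-linear prime ideal of height $c\geq 2$, with $c\neq 3$. The conditions of Theorem \ref{thm:criterion} hold if and only if $I=I_d(M)$, where
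$$M=\sum_{e} x_eM_e$$
is a $d\times(d+c-1)$ matrix of linear forms and each $M_e$ has rank at most one.
\end{thm}

In particular, a prime ideal with the properties found by Boocher is resolved by an Eagon-Northcott complex, provided that its height is not $1$ or $3$. Height three is a true exception for every $d$, because of the submaximal minors of a symmetric matrix (Example \ref{ex:sym}). We do not classify the exceptions.

For $d=2$, Theorem \ref{thm:main} follows from the del Pezzo-Bertini classification of varieties of minimal degree \cite{EH}, and the exception is the Veronese surface. The closest earlier result in higher degree is due to Choe and Kwak \cite{CK2}. They show, in characteristic zero, that a higher secant variety of minimal degree and codimension at least two is defined by maximal minors or by submaximal minors of a symmetric matrix. Their proof projects from general points and tangent spaces of the underlying irreducible variety. We have only the $n$ coordinate points to project from, and these may be in very special position. Outside codimension three we recover their theorem, and extend it to every characteristic and to varieties that are not assumed to be secant varieties (Corollary \ref{cor:geom}).

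Section \ref{sec:initial} proves Theorem \ref{thm:criterion}. The new step there is to show that linear syzygies force every coordinate projection of $V(I)$ to a hypersurface to have a multiaffine equation of degree $d$. We then project to codimension two, where the Hilbert-Burch theorem supplies a matrix. The heart of the paper is Section \ref{sec:frames}. There we attach three polynomials to any four variables in general position, which measure the failure of two Hilbert-Burch matrices to be compatible, and we show that they are constant when $c\geq 4$. In Section \ref{sec:matrix} we assemble the matrix $M$.

\section{Initial Ideals and Multiaffine Forms}\label{sec:initial}

We index the variables by a set $E$ and write $\partial_e=\partial/\partial x_e$. The symbol $\doteq$ means equality up to a factor in $K^*$. We use two standard facts.

\begin{enumerate}
\item[(F1)] A Cohen-Macaulay ideal of height $c$ is $d$-linear if and only if its Artinian reduction is $K[y_1,\dots,y_c]/(y_1,\dots,y_c)^d$. Among Cohen-Macaulay ideals, this property is thus detected by the Hilbert function. It determines the Betti numbers, and the degree is $\binom{d+c-1}{c}$.
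\item[(F2)] If $J$ is a $d$-linear monomial ideal and $T$ is the subring generated by some of the variables, then $J\cap T$ is zero or $d$-linear, and its Betti numbers are at most those of $J$ \cite[Theorem 2.3]{Bo}.
\end{enumerate}

We begin with the necessity of condition (iii).

\begin{lemma}\label{lem:necessary}
Let $I$ be a $d$-linear prime of height $c\geq 2$. Suppose that $\initial_<I$ is Cohen-Macaulay for a lexicographic order whose greatest variable is $x$. Then every element of $I_d$ has degree at most one in $x$.
\end{lemma}

\begin{proof}
Let $J=\bigoplus_j J_jx^j$ be the ideal of initial forms of $I$ with respect to the degree in $x$. Here $J_0\subset J_1\subset\cdots$ are ideals in the ring $S'$ of the other variables. Both $J$ and $I$ degenerate to $\initial_<I$, so they are Cohen-Macaulay, and $J$ is $d$-linear by (F1).

The prime $J_0=I\cap S'$ has height $c$ or $c-1$. In the first case $I=J_0S$ and we are done, so assume the second. Suppose that $J_0\subsetneq J_j\subsetneq J_{j+1}$, and take $g\in J_{j+1}\setminus J_j$. The class of $gx^j$ in $S/J$ is nonzero and is killed by $(x,J_j)$, an ideal of height at least $c+1$. This is impossible, since $J$ is unmixed. Hence $J=J_0S+x^\delta J_\delta S$ for some $\delta\geq1$ with $J_\delta\neq J_0$.

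The minimal generators of $J$ therefore have degree $0$ or $\delta$ in $x$, and both kinds occur because $J_0\neq0$. If $\delta\geq2$, no linear syzygy that is homogeneous in $x$ involves both kinds. Then $J$ would be a direct sum of two nonzero ideals, which is absurd. So $\delta=1$, and the claim follows.
\end{proof}

For the converse we need a matroid. Let $I$ be a prime of height $c$, and let $k$ be the fraction field of $S/I$. Let $N$ be the dual of the algebraic matroid of $I$. Thus $N$ has rank $c$, and $C\subset E$ is a basis of $N$ exactly when the $x_e$ with $e\notin C$ form a transcendence basis of $k$. The loops of $N$ are the variables that do not occur in $I$. We write $\ov A$ for the closure of a set $A$ in $N$.

If $A$ is independent in $N$, then
$$I_A=I\cap K[x_e : e\notin A]$$
is a prime of height $c-|A|$, with matroid $N/A$. If $|A|=c-1$, then $I_A$ is generated by an irreducible form $f_A$, called a \defi{circuit polynomial}. It involves exactly the variables outside $\ov A$, and up to a scalar it depends only on $\ov A$.

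\begin{defn}
An ideal is \defi{admissible} if it is a $d$-linear prime generated by multiaffine forms.
\end{defn}

\begin{prop}\label{prop:circuits}
If $I$ is admissible, then every circuit polynomial is a multiaffine form of degree $d$, and $k=K(x_e:e\notin C)$ for every basis $C$ of $N$.
\end{prop}

\begin{proof}
Write the minimal free resolution of $I$ as $F_i=W_i\otimes S$, with $W_0=I_d$ and differential $D=\sum x_e\varphi_e$. The maps $\varphi_e\colon W_i\to W_{i-1}$ anticommute. For $w\in W_1$ we have $\sum x_e\varphi_e(w)=0$ in $S$. The coefficient of $x_e^2$ in this relation shows that
\begin{equation}\label{eq:free}
\varphi_e(w)\text{ does not involve }x_e.
\end{equation}
So if $|A|=c-1$, the image of $\varphi_A=\prod_{e\in A}\varphi_e\colon W_{c-1}\to W_0$ consists of forms that involve no variable in $A$.

Call a basis $C$ separating if $k$ is separable over $K(x_e:e\notin C)$. Such a basis exists, since $K$ is perfect. Fix one. For $b\in C$, let $t_b$ be the minimal polynomial of $x_b$ over this subfield, viewed in the localization $R$ of $S$ at $I$. The matrix $(\partial_et_b)_{e,b\in C}$ is diagonal and invertible, so the $t_b$ are a regular system of parameters of $R$. Let $(G,D')$ be the resolution of $IR$ given by their Koszul complex, and let $\psi\colon G\to F\otimes R$ be a homotopy equivalence. Differentiating the matrix identity $\psi D'=D\psi$ gives
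$$\psi\,(\partial_eD')-\varphi_e\,\psi=D\,(\partial_e\psi)-(\partial_e\psi)\,D'.$$
Hence $\varphi_e$ and $\partial_eD'$ induce the same operator on $H(F\otimes k)\cong G\otimes k$. For $e\in C$, the operator $\partial_eD'$ is a unit times contraction with the $e$th Koszul generator. The product of $c-1$ different contractions is a nonzero map $G_{c-1}\otimes k\to G_0\otimes k$. Therefore $\varphi_A\neq0$ for $A=C\setminus b$ and each $b\in C$.

It follows that $I_A$ contains a nonzero multiaffine form of degree $d$. As $\deg f_A\geq d$, this form is a scalar multiple of $f_A$. Solving $f_A=0$ for $x_b$, for each $b$, shows that $k=K(x_e:e\notin C)$. If $C'=A\cup g$ is another basis, we can also solve $f_A=0$ for $x_g$. So $k=K(x_e:e\notin C')$, and $C'$ is separating. Any two bases are connected by such exchanges, which proves the proposition.
\end{proof}

The second conclusion says that the closure of $V(I)$ in $(\PP^1)^n$ is multiplicity-free. From this point the proof of Theorem \ref{thm:criterion} uses a known degeneration argument, due to Brion \cite{Br} and to Conca, De Negri and Gorla \cite{CDG2}; see also Huang and Larson \cite{HL}. We include it because it is short.

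\begin{prop}\label{prop:ugb}
If $I$ is admissible, then the circuit polynomials are a universal Gr\"obner basis of $I$, and every initial ideal is squarefree and Cohen-Macaulay.
\end{prop}

\begin{proof}
Grade $\tilde S=K[x_e,y_e:e\in E]$ by $\mathbb Z^E$, giving $x_e$ and $y_e$ the $e$th unit vector as degree. Let $\tilde I$ be the multihomogenization of $I$. The homogenization $\tilde f_A$ has the same multidegree as $x^{U}=\prod_{e\in U}x_e$, where $U=E\setminus\ov A$.

Let $Q\subset\tilde S$ be generated by these monomials $x^U$. It is the Stanley-Reisner ideal of the algebraic matroid, so it is Cohen-Macaulay of height $c$, and its degree is the number of bases of $N$. The degree of $\tilde I$ is the sum of the coefficients of its multidegree. Each basis $C$ contributes the degree of the projection of $V(I)$ to the coordinates outside $C$. Thus $\deg\tilde I\geq\deg Q$.

Extend a term order $<$ on $S$ to $\tilde S$ by comparing the $x$-parts first, and let $J=\initial_<\tilde I$. Apply a general element of $\mathrm{GL}_2^E$ to $J$, and take the initial ideal $J'$ for a lexicographic order with the $x$'s greater than the $y$'s. The monomials $\initial\tilde f_A\in J$ show that $J'\supset Q$. Since $Q$ is unmixed and $J'$ has the same height and no smaller degree, $J'=Q$.

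By semicontinuity, $J$ is Cohen-Macaulay and is generated in the multidegrees of the $x^U$. In each of these multidegrees $J$ has dimension one, as $Q$ does. So $J$ is generated by the monomials $\initial\tilde f_A$. Setting all $y_e=1$ shows that $\initial_<I$ is generated by the squarefree monomials $\initial_<f_A$. It is Cohen-Macaulay because $(S/\initial_<I)[y_e^{\pm1}:e\in E]$ is a localization of $\tilde S/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Conditions (i) and (iv) are equivalent by (F1). Lemma \ref{lem:necessary} shows that (i) implies (iii). If some $f\in I_d$ has degree at least two in $x$, then for a lexicographic order with $x$ greatest, $\initial_<f$ is a minimal generator of $\initial_<I$ that is not squarefree. So (ii) implies (iii). Proposition \ref{prop:ugb} shows that (iii) implies (i) and (ii).
\end{proof}

\begin{cor}\label{cor:elim}
If $I$ is admissible of height $c$ and $A$ is independent with $|A|<c$, then $I_A$ is admissible, and its function field is $k$.
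\end{cor}

\begin{proof}
For an elimination order, $\initial I_A=(\initial I)\cap K[x_e:e\notin A]$. This is $d$-linear by (F2), hence so is $I_A$. Its generators lie in $I_d$, so they are multiaffine. The last claim follows from Proposition \ref{prop:circuits}.
\end{proof}

\section{Projections of Height Two and Three}\label{sec:frames}

If $F$ and $G$ have degree at most one in $x_i$, we set
$$\Res_i(F,G)=F\,\partial_iG-G\,\partial_iF.$$
For nonzero $F$ and $G$, it vanishes exactly when $F/G$ does not depend on $x_i$.

\subsection{Height Two}

\begin{lemma}\label{lem:HB}
Let $I$ be admissible of height two. Then $I=I_d(M)$ with $M=\sum x_eu_ev_e$, where $e$ runs over the non-loops, and $u_e\in K^d$ and $v_e\in K^{d+1}$ are nonzero column and row vectors. Moreover:
\begin{enumerate}
\item[(a)] Two vectors $v_e,v_g$ are proportional exactly when $e$ and $g$ are parallel in $N$. In that case $\partial_e\partial_gI_d=0$. There are at least $d+1$ parallel classes.
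\item[(b)] If $i,j,l$ lie in three different parallel classes, then $\Res_i(f_l,f_j)=\rho\,f_i$, where $\rho$ is a nonzero multiaffine form of degree $d-1$. It does not involve $x_i$, nor any variable in the class of $j$ or of $l$.
\item[(c)] Over $k$, the left kernel of $M$ is spanned by one row vector $\kappa$, whose coordinates are linearly independent over $K$. Put $\kappa_e=\kappa u_e$. If $g$ and $h$ are not parallel, then $\kappa_g/\kappa_h\doteq\partial_gf_h/\partial_hf_g$ in $k$.
\item[(d)] The vectors $u_e$ still span $K^d$ after two parallel classes are omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $I$ is Cohen-Macaulay, the Hilbert-Burch theorem \cite[Theorem 20.15]{E} gives a $d\times(d+1)$ matrix $M$ whose rows are the linear syzygies. Appending a row gives an isomorphism $v\mapsto\det(M;v)$ from $K^{d+1}$ to $I_d$. It sends the rows of the coefficient matrix of $x_e$ to the forms $\varphi_e(w)$. These vanish if $e$ is a loop, and otherwise they are multiples of $f_e$ by \eqref{eq:free}. So $M=\sum x_eu_ev_e$ with $f_e\doteq\det(M;v_e)$.

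(a) The elements $e,g$ are parallel exactly when $f_e\doteq f_g$. Then, after a change of basis, $x_e$ and $x_g$ occur in one and the same column only. The $v_e$ span $K^{d+1}$, since otherwise $I$ would be principal.

(b) Take $u_i$ to be the first unit vector. Let $r$ be the first row of $M$ and let $M'$ consist of the other rows. The alternating form $\omega(v,w)=\det(v;M';w)$ has rank at most two. We may take $f_e=\omega(r,v_e)$, and then $\partial_if_e=\omega(v_i,v_e)$. The Pl\"ucker relation gives the formula, with $\rho=\pm\omega(v_j,v_l)$. This determinant has the stated properties. It is nonzero because $f_j$ and $f_l$ are distinct irreducible forms involving $x_i$.

(c) A minor of size $d-1$ lies in $I$ only if it is zero. Since $I\neq0$, any $d-1$ rows of $M$, in any basis of $K^d$, are therefore independent over $k$. This gives the first claim. Now make the first row of $M$ zero by row operations over $k$. We see that $\partial_gf_h\doteq\kappa_g\,\omega(v_g,v_h)$ in $k$, for an alternating form $\omega$ that does not depend on $g$ and $h$. As $\partial_gf_h\neq0$ in $k$, the second claim follows.

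(d) Otherwise, after row and column operations, some row of $M$ has at most two nonzero entries. Then $I$ lies in an ideal generated by two linear forms. This is impossible for a prime of height two generated in degree $d\geq2$.
\end{proof}

\subsection{Height Three}

For the rest of this section, $I$ is admissible of height three. We call $\ov{ij}$ the \defi{line} through two independent elements $i,j$. By Corollary \ref{cor:elim}, Lemma \ref{lem:HB} applies to $I_i$ for each non-loop $i$. We denote its kernel vector by $\kappa^i$. Part (a) of that lemma will be used in the following form:
\begin{equation}\label{eq:linear}
\partial_j\partial_l f=0\quad\text{if $f\in(I_i)_d$ and $\ov{ij}=\ov{il}$.}
\end{equation}

\begin{defn}
A \defi{frame} is a set of four elements of $E$, any three of which are independent in $N$.
\end{defn}

Fix a frame $\{1,2,3,4\}$, and let $i,j,l,m$ denote its elements in any order. Let $K'$ be the field generated by the variables outside the frame. Proposition \ref{prop:circuits} gives $k=K'(x_i)$ for each $i$. So if we write $k=K'(t)$, then $t$ is a fractional linear function of each $x_i$. In other words, there are vectors
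$$X_i=x_iX_i'+X_i'',\qquad X_i',X_i''\in (K')^2,\qquad \beta_i:=[X_i',X_i'']\neq0,$$
that are all proportional to $(t,1)$ in $k^2$. Brackets denote $2\times2$ determinants. The polynomial $[X_i,X_j]$ is nonzero, vanishes in $k$, and is multiaffine in $x_i,x_j$. Hence
$$f_{lm}=\gamma_{ij}[X_i,X_j]\quad\text{for some nonzero }\gamma_{ij}\in K'.$$
Define $\rho(i;j,l)$, up to a scalar, by
\begin{equation}\label{eq:res}
\Res_i(f_{lm},f_{jm})\doteq\rho(i;j,l)\,f_{im}.
\end{equation}
By Lemma \ref{lem:HB}(b) for $I_m$, this is a nonzero multiaffine form of degree $d-1$. It involves neither $x_i$ nor any variable on $\ov{jm}$ or $\ov{lm}$. Since $\Res_i([X_i,X_j],[X_i,X_l])=\pm\beta_i[X_j,X_l]$, we have
\begin{equation}\label{eq:rho}
\rho(i;j,l)\doteq\beta_i\gamma_{ij}\gamma_{il}/\gamma_{jl}.
\end{equation}
Now choose polynomials $\mu_{12|34}$, $\mu_{13|24}$, $\mu_{14|23}$, with no factor common to all three, such that
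$$(\mu_{12|34}:\mu_{13|24}:\mu_{14|23})=\Big(\frac1{\gamma_{12}\gamma_{34}}:\frac1{\gamma_{13}\gamma_{24}}:\frac1{\gamma_{14}\gamma_{23}}\Big).$$
We call the frame \defi{trivial} if all three are constant.

\begin{lemma}\label{lem:mu}
With this notation:
\begin{enumerate}
\item[(a)] There are polynomials $P_1,\dots,P_4$ with $\rho(i;j,l)\doteq P_i\,\mu_{im|jl}$. The three $\mu$'s are multiaffine forms of the same degree. The form $\mu_{12|34}$ involves no variable on $\ov{13}$, $\ov{14}$, $\ov{23}$ or $\ov{24}$, and similarly for the other two.
\item[(b)] The products $\mu_{12|34}f_{12}f_{34}$, $\mu_{13|24}f_{13}f_{24}$, $\mu_{14|23}f_{14}f_{23}$ satisfy a linear relation with coefficients in $K^*$.
\item[(c)] In $k$ we have $\kappa^1_3\kappa^2_4/\kappa^1_4\kappa^2_3\doteq\mu_{13|24}/\mu_{14|23}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:rho}, $\rho(i;j,l)\doteq(\beta_i\gamma_{ij}\gamma_{il}\gamma_{im})/(\gamma_{im}\gamma_{jl})$, and the numerator depends only on $i$. This gives the factorization with $P_i\in K'$. Then $P_i$ is a polynomial, because the $\mu$'s have no common factor. The degrees agree because each $\rho$ has degree $d-1$. The last claim holds because $\mu_{12|34}$ divides both $\rho(1;3,4)$ and $\rho(2;3,4)$.

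(b) This is the Pl\"ucker relation for $X_1,\dots,X_4$.

(c) Write $X_i=\sigma_i\cdot(t,1)$ in $k^2$. Then $\partial_if_{lm}=\gamma_{ij}\beta_i\sigma_j/\sigma_i$ in $k$. Lemma \ref{lem:HB}(c) gives
$$\frac{\kappa^1_3}{\kappa^1_4}\doteq\frac{\gamma_{23}}{\gamma_{24}}\cdot\frac{\beta_3\sigma_4}{\beta_4\sigma_3},\qquad
\frac{\kappa^2_3}{\kappa^2_4}\doteq\frac{\gamma_{13}}{\gamma_{14}}\cdot\frac{\beta_3\sigma_4}{\beta_4\sigma_3},$$
and we divide.
\end{proof}

Part (c) says that the $\mu$'s compare two determinantal representations of the hypersurface $f_{12}=0$. Such representations are compared through factorizations of a similar kind in work on the principal minor map \cite{Lo,AV}. Our goal is the following result.

\begin{thm}\label{thm:trivial}
Suppose that $I=J_e$, where $J$ is admissible of height four and $e$ is a non-loop of its matroid. Then every frame of $I$ is trivial.
\end{thm}

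By Lemma \ref{lem:mu}(a), a variable of $\mu_{12|34}$ either lies on $\ov{12}\cup\ov{34}$ or lies on none of the six lines of the frame. We exclude the second possibility first. This is the only step that uses $J$.

\begin{lemma}\label{lem:generic}
Under the hypothesis of Theorem \ref{thm:trivial}, every variable of $\mu_{ij|lm}$ lies on $\ov{ij}$ or on $\ov{lm}$.
\end{lemma}

\begin{proof}
Suppose that a variable $y$ occurs in one of the $\mu$'s and lies on none of the six lines. Then each $f_{ij}$ has degree one in $y$. No $P_i$ involves $y$, since its products with the $\mu$'s are multiaffine.

Regard the $\mu$'s as polynomials in $y$ over the field of the remaining variables. Each has one root in $\PP^1$, which we take to be $\infty$ if $y$ does not occur in it. These three roots are distinct. Indeed, if two were $\infty$, then the terms of the relation in Lemma \ref{lem:mu}(b) would have degrees $2,2,3$ in $y$. If two were finite and equal, then two of the $\mu$'s would share an irreducible factor. This factor is not one of the $f_{ij}$, so by the same relation it would divide the third $\mu$.

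By \eqref{eq:rho} and Lemma \ref{lem:mu}(a),
$$\Delta_{ij}:=\beta_i\beta_j\gamma_{ij}^2\doteq\rho(i;j,l)\,\rho(j;i,l)\doteq P_iP_j\,\mu_{im|jl}\,\mu_{il|jm}.$$
We claim that there are multiaffine polynomials $q_{ij}$ and elements $\phi_i\in K'$ such that
\begin{equation}\label{eq:q}
q_{ij}q_{ji}\doteq\Delta_{ij},\qquad q_{ij}/q_{ji}\doteq\phi_i/\phi_j .
\end{equation}
In the matroid of $J$, any three elements of the frame form a basis together with $e$. So there are two cases.

Case 1: $\{e,1,2,3,4\}$ is a circuit. Then $k=K'(x_e)$ as well, and we may choose $X_e$ as before. The circuit polynomials of $J$ satisfy $f_{elm}\doteq\gamma_{ij}[X_i,X_j]$ and $f_{jlm}=\gamma_{ie}[X_i,X_e]$, for some $\gamma_{ie}\in K'$. By Lemma \ref{lem:HB}(b) for $J_{lm}$, the quotient
$$q_{ij}=\Res_i(f_{elm},f_{jlm})/f_{ilm}\doteq\beta_i\gamma_{ij}\gamma_{ie}/\gamma_{je}$$
is a multiaffine polynomial. Thus \eqref{eq:q} holds with $\phi_i=\beta_i\gamma_{ie}^2$.

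Case 2: $\{1,2,3,4\}$ is a circuit. Then $i$ and $j$ are parallel in the matroid of $J_{lm}$, so $\partial_i\partial_jf_{elm}=0$. This says that $[X_i',X_j']=0$. Rescaling the $X_i$ does not change $\Delta_{ij}$, so we may assume that all $X_i'$ are equal. Then $q_{ij}=\partial_jf_{elm}\doteq\gamma_{ij}\beta_i$ is multiaffine, and \eqref{eq:q} holds with $\phi_i=\beta_i$.

Now view $\phi_i/\phi_j$ as a rational function of $y$. By \eqref{eq:q}, its divisor on $\PP^1$ is $\pm([\theta]-[\theta'])$, where $\theta\neq\theta'$ are the roots of $\mu_{im|jl}$ and $\mu_{il|jm}$. The real divisors of degree zero supported on the three roots form a Euclidean plane. The divisors of the four functions $\phi_i/\phi_1$ are points of this plane, and any two of them are at distance $\sqrt2$. No four such points exist.
\end{proof}

It remains to deal with variables on the lines of a frame. These occur only when the coordinate points are in special position.

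\begin{lemma}\label{lem:special}
Let $\{a,b,g,h\}$ be a frame. Suppose that $x_s$ occurs in $\mu_{ab|gh}$ with $s\in\ov{ab}$, and that $x_z$ occurs in $\mu_{ag|bh}$ with $z\in\ov{ag}$. Then:
\begin{enumerate}
\item[(1)] $z\notin\ov{bh}$.
\item[(2)] $\{b,s,g,z\}$ is a frame, and $x_a$ occurs in $\mu_{bs|gz}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mu}(a), the elements $a,b,s$ are pairwise non-parallel, and so are $a,g,z$. They lie on two distinct lines through $a$, so $\{b,s,g,z\}$ is a frame.

Call a polynomial \emph{affine} if its total degree in $x_a,x_b,x_s$ is at most one. By \eqref{eq:linear}, the forms $f_{ag},f_{ah},f_{bg},f_{bh},f_{sg}$ are affine. The forms $f_{ab}$, $\mu_{ag|bh}$ and $\mu_{ah|bg}$ involve none of $x_a,x_b,x_s$. Since $\mu_{ab|gh}$ involves $x_s$, the relation in Lemma \ref{lem:mu}(b) shows that $f_{gh}$ is affine too.

Applying $\partial_a\partial_b$ to that relation now gives
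$$\mu_{ag|bh}\cdot\partial_bf_{ag}\cdot\partial_af_{bh}\doteq\mu_{ah|bg}\cdot\partial_bf_{ah}\cdot\partial_af_{bg},$$
in which every factor is nonzero. The factors $\partial_bf_{ag}$ and $\mu_{ah|bg}$ are free of $x_z$, because $z\in\ov{ag}$. By \eqref{eq:linear},
\begin{equation}\label{eq:az}
\partial_af\text{ is free of $x_z$ for every }f\in(I_g)_d,
\end{equation}
and this applies to $\partial_af_{bg}$. Comparing degrees in $x_z$, we find that $\partial_bf_{ah}$ involves $x_z$ and $\partial_af_{bh}$ does not. We have $z\notin\ov h$, so if $z\in\ov{bh}$ then $\partial_z\partial_bf_{ah}=0$ by \eqref{eq:linear}. This proves (1).

We prove (2) in four steps.

Step 1: $\partial_z\partial_bf_{gh}\neq0$. Apply $\partial_b$ to $\Res_a(f_{gh},f_{bh})\doteq\rho(a;b,g)f_{ah}$. As $f_{gh}$ is affine, we get
$$\partial_bf_{gh}\cdot\partial_af_{bh}\doteq\rho(a;b,g)\cdot\partial_bf_{ah}.$$
The claim follows by comparing degrees in $x_z$.

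Step 2: $\partial_sf_{ag}/\partial_bf_{ag}$ depends on $x_h$. In the identity $\Res_h(f_{ag},f_{bg})\doteq\rho(h;a,b)f_{gh}$, the factor $\rho(h;a,b)\doteq P_h\mu_{ab|gh}$ involves $x_s$, but not $x_a$ or $x_b$. The coefficients of $x_ax_b$ and $x_ax_s$ give
$$\Res_h(\partial_bf_{ag},\partial_af_{bg})=0,\qquad
\Res_h(\partial_sf_{ag},\partial_af_{bg})\doteq\partial_s\rho(h;a,b)\cdot\partial_af_{gh}\neq0 ,$$
and the claim follows.

Step 3: $\partial_z\partial_bf_{sg}\neq0$. Let $K_0$ be the field generated by the variables other than $x_a,x_b,x_s,x_g$. These variables are algebraically independent in $k$, so $I_g$ extends to a prime of height two in $K_0[x_a,x_b,x_s]$. This prime is generated by the two independent affine polynomials $f_{ag}$ and $f_{sg}$. Hence
$$f_{gh}=\lambda f_{ag}+\lambda'f_{sg}\quad\text{with }\lambda,\lambda'\in K_0.$$
Here $f_{ag}$ is free of $x_z$, and so is $\lambda'=\partial_af_{gh}/\partial_af_{sg}$, by \eqref{eq:az}. If $\partial_bf_{sg}$ were also free of $x_z$, we would have
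$$\partial_z\partial_bf_{gh}=\partial_z\lambda\cdot\partial_bf_{ag},\qquad\partial_z\partial_sf_{gh}=\partial_z\lambda\cdot\partial_sf_{ag}.$$
The left sides are free of $x_h$, and the first is nonzero by Step 1. Dividing the two equations contradicts Step 2.

Step 4. For the frame $\{b,s,g,z\}$, the identity \eqref{eq:res} reads
$$\Res_z(f_{bg},f_{sg})\doteq\rho(z;b,s)f_{ag},$$
because $f_{gz}\doteq f_{ag}$. By \eqref{eq:az}, the coefficient of $x_ax_b$ on the left is $\partial_af_{bg}\cdot\partial_z\partial_bf_{sg}$, which is nonzero by Step 3. Therefore $\rho(z;b,s)\doteq P_z\mu_{bs|gz}$ involves $x_a$. But $P_z$ divides $\rho(z;b,g)$, which involves no variable on the line $\ov{bs}$, and $a\in\ov{bs}$. So $x_a$ occurs in $\mu_{bs|gz}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trivial}]
Suppose that some frame is not trivial. Its three $\mu$'s have the same degree, so none is constant. By Lemma \ref{lem:generic}, we can label the frame so that the hypotheses of Lemma \ref{lem:special} hold. Part (2) of that lemma produces a frame $\{b,s,g,z\}$ in which $\mu_{bs|gz}$ involves $x_a$, and $a$ lies on \emph{both} $\ov{bs}$ and $\ov{gz}$.

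The new frame is not trivial either. By Lemma \ref{lem:generic}, $\mu_{bg|sz}$ involves a variable on $\ov{bg}$ or on $\ov{sz}$. Apply Lemma \ref{lem:special} to the new frame, ordered as $(b,g,s,z)$ in the first case and as $(s,z,b,g)$ in the second, with $a$ in the role of $z$. Part (1) says that $a\notin\ov{gz}$, a contradiction.
\end{proof}

\section{Constructing the Matrix}\label{sec:matrix}

We first show that when all frames are trivial, the Hilbert-Burch matrices have a common kernel.

\begin{prop}\label{prop:kernel}
Let $I$ be admissible of height three, with $d\geq3$, and suppose that all its frames are trivial. If $a,b$ are independent, then $\kappa^a$ and $\kappa^b$ agree up to a factor in $k^*$ and the action of $\mathrm{GL}_d(K)$.
\end{prop}

\begin{proof}
Place the elements outside $\ov{ab}$ in a grid, whose rows are the parallel classes of $N/a$ and whose columns are those of $N/b$. By Lemma \ref{lem:HB}(a), there are at least $d\geq3$ nonempty rows and at least three nonempty columns. Call $g$ and $h$ adjacent if they lie in different rows and different columns. This means that $\{a,b,g,h\}$ is a frame.

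If there are three pairwise adjacent elements, then every other element is adjacent to one of them, and the graph is connected. If not, K\"onig's theorem shows that the grid is covered by two of its rows and columns. These must be one row and one column, and the elements outside their common cell form a connected graph. In either case there is a connected subgraph $G$ that contains every element outside one cell.

By Lemma \ref{lem:mu}(c), there is a $\lambda\in k^*$ with $\kappa^b_g\doteq\lambda\kappa^a_g$ for all $g\in G$. By Lemma \ref{lem:HB}(d), the $\kappa^a_g$ with $g\in G$ have the same $K$-span as the coordinates of $\kappa^a$, and likewise for $b$. These spans have dimension $d$ by Lemma \ref{lem:HB}(c), so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If each $M_e$ has rank at most one, then the minors of $M$ are multiaffine. Conversely, let $I$ be admissible. For $c=2$ we use Lemma \ref{lem:HB}, so assume that $c\geq4$. By (F1), $I$ has degree $\binom{d+c-1}{c}$.

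If $d=2$, then $I$ defines a variety of minimal degree. By \cite[Theorem 1]{EH}, such a variety of codimension at least two is a rational normal scroll, possibly singular, or a cone over the Veronese surface. The latter has codimension three. So $I=I_2(M)$ for a $2\times(c+1)$ matrix $M$. No minor contains the term $x_e^2$, so $M_e$ has rank at most one. From now on, let $d\geq3$.

Fix an independent set $A=\{a_1,\dots,a_{c-1}\}$, and let $M^i$ be the Hilbert-Burch matrix of $I_{A\setminus a_i}$. Theorem \ref{thm:trivial} applies to each ideal $I_{A\setminus\{a_i,a_j\}}$, since $c\geq4$. By Proposition \ref{prop:kernel}, after row operations over $K$, all the $M^i$ have the same kernel vector $\kappa\in k^d$. After column operations we may write
$$M^i=(B_i\mid\ell_i),$$
where $B_i$ is a square matrix that involves no variable in $A$, and $\det B_i\doteq f_A$. The column $\ell_i$ is $x_{a_i}u_i$ plus a column that involves no variable in $A$, and $\kappa u_i\neq0$. Define
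$$M=(B_1\mid\ell_1\mid\cdots\mid\ell_{c-1}).$$
This is a $d\times(d+c-1)$ matrix with $\kappa M=0$ over $k$. Hence $I_d(M)\subset I$.

We claim that $V(I)$ is an irreducible component of $V(I_d(M))$. Let $\nu$ be a nonzero row of the adjugate of $B_1$. Its entries have degree $d-1$, so it is nonzero in $k^d$, and it is proportional to $\kappa$ there. The open set where all $\nu u_i\neq0$ therefore meets $V(I)$. On this open set, a point of $V(I_d(M))$ satisfies $\det B_1=0$ and $\nu\ell_i=0$ for all $i$. The first equation is a condition on the variables outside $A$, and the others determine the $x_{a_i}$. So this part of $V(I_d(M))$ has codimension at least $c$, which proves the claim.

The variety of $d\times(d+c-1)$ matrices of rank less than $d$ has degree $\binom{d+c-1}{c}$, and $V(I_d(M))$ is a cone over a linear section of it. By the refined B\'ezout theorem \cite[Example 8.4.2]{F}, the degrees of all irreducible components of $V(I_d(M))$, of whatever dimension, add up to at most this number. The component $V(I)$ already attains the bound, so it is the only one. Thus $I_d(M)$ has height $c$ and is resolved by the Eagon-Northcott complex. It then has the same Hilbert function as $I$, so $I_d(M)=I$.

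It remains to bound the ranks. By the Buchsbaum-Rim complex \cite[Appendix A2.6]{E}, $\coker M$ is a maximal Cohen-Macaulay module over $S/I$, and it has rank one. So the map $\coker M\to k$ given by $\kappa$ is injective. It follows that the columns of $M$ span the space of all columns of linear forms that are killed by $\kappa$.

Loops do not occur in $M$. If $e$ is not a loop, choose $i$ so that $A'=(A\setminus a_i)\cup e$ is independent of size $c-1$. The construction applied to $A'$ gives a matrix $M'$ in which $x_e$ occurs in only one column. It has the same kernel vector as $M^i$, so we may take this vector to be $\kappa$. Then the columns of $M$ and $M'$ have the same span, and $M_e$ has rank at most one.
\end{proof}

\section{Applications and Examples}

We first show that height three must be excluded from Theorem \ref{thm:main}.

\begin{ex}\label{ex:sym}
Let $\epsilon_1,\dots,\epsilon_{d+1}$ be the unit vectors of $K^{d+1}$, let $\epsilon_0=0$, and put
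$$L=\sum_{0\leq i<j\leq d+1}x_{ij}\,(\epsilon_i-\epsilon_j)(\epsilon_i-\epsilon_j)^T.$$
This is the reduced Laplacian of the complete graph on $d+2$ vertices. After a linear change of variables it is a generic symmetric matrix, so $I=I_d(L)$ is a Cohen-Macaulay prime of height three \cite{Ku}. The adjugate map on symmetric matrices is dominant, so the $\binom{d+2}{2}$ cofactors of $L$ are algebraically independent. By (F1), $I$ is $d$-linear. Each variable has a coefficient matrix of rank one, so the cofactors are multiaffine. Thus $I$ satisfies the conditions of Theorem \ref{thm:criterion}. However, it is not the ideal of maximal minors of any $d\times(d+2)$ matrix of linear forms, because such minors satisfy a Pl\"ucker relation.
\end{ex}

Next we state Theorem \ref{thm:main} without coordinates.

\begin{cor}\label{cor:geom}
Let $X\subset\PP^{n-1}$ be an irreducible variety of codimension $c\geq2$, $c\neq3$, whose ideal is $d$-linear. Suppose that there are $n$ linearly independent points such that $X$ contains the span of any $d-1$ of them. Then the ideal of $X$ is generated by the maximal minors of a $d\times(d+c-1)$ matrix of linear forms that has rank at most one at each of these points.
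\end{cor}

\begin{proof}
Take the points as coordinate points. A form of degree $d$ vanishes on all the spans exactly when each of its monomials involves $d$ different variables. So the ideal of $X$ is admissible.
\end{proof}

For $d=2$ the points always exist. They also exist whenever $X$ contains the $(d-1)$st secant variety of some spanning set, which may be reducible or even finite. In characteristic zero, a $(d-1)$st secant variety of minimal degree has a $d$-linear ideal \cite[Theorem 1.1]{CK1}. So Corollary \ref{cor:geom} contains the determinantal presentation of Choe and Kwak \cite[Theorem 1.1]{CK2} in every codimension other than three.

Boocher's results on sparse matrices also hold for all admissible ideals, including those of height three. The proof is his argument from \cite{Bo}.

\begin{cor}\label{cor:sparse}
Let $I$ be admissible, let $T=S/(Z)$ for a set $Z$ of variables, and suppose that $IT\neq0$. Then $IT$ is radical and $d$-linear, and the nonzero images of the circuit polynomials are a universal Gr\"obner basis for it. For every term order,
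$$\beta_{ij}(T/\initial_<IT)=\beta_{ij}(T/IT)\leq\beta_{ij}(S/I).$$
\end{cor}

\begin{proof}
Extend the order to $S$ by first comparing the degree in the variables outside $Z$. A form with nonzero image in $T$ then has the same initial term as its image. So $\initial_<IT=(\initial_<I)\cap T$. Now apply Proposition \ref{prop:ugb} and (F2).
\end{proof}

Applied to Example \ref{ex:sym}, this shows that the submaximal minors of the generic reduced Laplacian of any graph generate an ideal whose initial ideals are all squarefree and linear, unless the ideal is zero. When the vertex $0$ is joined to all the others, it recovers the linear resolution found by Deng and Kretschmer \cite{DK} for sparse symmetric matrices.

\begin{remark}
Proposition \ref{prop:circuits} shows that an admissible ideal defines an open subset of a multiplicity-free subvariety of $(\PP^1)^n$. Hence $S/I$ is normal. It has rational singularities in characteristic zero \cite{Br} and is $F$-rational in positive characteristic \cite{La}.
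\end{remark}

\subsection{Questions and Future Work}
Theorem \ref{thm:criterion} recognizes the admissible ideals of height three, but we do not have a list of them. A list would have to account for the multihomogeneous ideals of irreducible subvarieties of codimension three in $(\PP^1)^{d+2}$ whose multidegrees all equal one. The quintic del Pezzo surface, embedded by its five conic fibrations, is such a subvariety. Theorem \ref{thm:criterion} also leaves open the case of ideals that are not Cohen-Macaulay.

\begin{question}~
\begin{enumerate}
\item[(i)] What are the admissible ideals of height three?
\item[(ii)] Which $d$-linear primes that are not Cohen-Macaulay satisfy \eqref{eq:betti}?
\end{enumerate}
\end{question}

\end{document}
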